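\documentclass[aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Isolating and counting the poles of the $\Lambda(1405)$ using an exact two-source filter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Charmonium decays into $\bar\Lambda\Sigma\pi$ and $\bar\Lambda(1520)\Sigma\pi$ have been proposed as an approximate SU(3) filter for the two poles of the $\Lambda(1405)$. We show that the same two spectra contain an exact filter. Below the $\bar KN$ threshold they can be combined coherently, and a unique quadratic combination removes either pole, to all orders in SU(3) breaking and for any number of coupled channels. For comparison, the flavor tags alone change the relative weight of the poles by only a factor of 1.2 in $J/\psi$ decays at leading order. We also derive a sharp inequality among five points of the spectra. In the two-channel threshold expansion with constant production vertices, its violation proves that there are two poles, with no input on their positions or flavor content.
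\end{abstract}

\maketitle

{\it Introduction.} The $\Lambda(1405)$, the isoscalar $J^P=1/2^-$ hyperon just below the $\bar KN$ threshold, has been viewed as a meson-baryon state since the work of Dalitz and Tuan~\cite{Dalitz}. Chiral coupled-channel dynamics~\cite{Kaiser,OsetRamos} places two poles in this region~\cite{Oller,Jido}, a broad $\Lambda(1380)$ and a narrow $\Lambda(1405)$. The pattern persists at higher chiral orders~\cite{Ikeda,Guo,Lu} and is supported by lattice QCD at unphysical quark masses~\cite{BaSc,Sucunza}. Experiment has not settled the question, and one-pole descriptions have also been put forward~\cite{Myint,Revai,Anisovich}.

At leading order (LO), both poles are generated by the Weinberg-Tomozawa (WT) interaction
\begin{equation}\label{eq:WT}
V_{ij}=-\frac{C_{ij}}{4f^2}(2E-M_i-M_j)\,\mathcal N_i\mathcal N_j .
\end{equation}
Here $E$ is the meson-baryon invariant mass, and $\mathcal N_i^2=(M_i+E_i)/2M_i$ for a baryon of mass $M_i$ and energy $E_i$. In the basis $(\pi\Sigma,\bar KN,\eta\Lambda,K\Xi)$~\cite{OsetRamos},
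\begin{equation}
C=\begin{pmatrix}
4&-\sqrt{3/2}&0&\sqrt{3/2}\\
-\sqrt{3/2}&3&3/\sqrt2&0\\
0&3/\sqrt2&0&-3/\sqrt2\\
\sqrt{3/2}&0&-3/\sqrt2&3
\end{pmatrix}.
\end{equation}
The interaction is attractive in the flavor singlet and the two octets, and the two poles evolve from the singlet and one octet~\cite{Jido}. These labels are fragile. The physical poles are strongly mixed~\cite{Jido}, the assignment can be reversed at next-to-leading order (NLO)~\cite{Guo}, and it has been argued that present lattice spectra leave it open~\cite{Kim}.

The usual way to look for the two poles is to compare line shapes from different reactions~\cite{Jido,Magas}. He, Liu, Geng, Guo, and Xie~\cite{He} sharpened this idea into a flavor filter, in which the antibaryon in a charmonium decay tags a singlet or an octet source. Their proposal is our starting point. It has since been extended to the $D_0^*(2300)$~\cite{HeD}, where the filter was found to be selective but not exact. Other recent approaches use neural networks~\cite{Pagayon} or transverse-mass distributions~\cite{MT}.

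In this Letter, we construct from the spectra of Ref.~\cite{He} a filter with no leakage and no reliance on SU(3). We then derive an inequality that distinguishes one pole from two, which a difference between line shapes does not do. We use Watson's theorem~\cite{Watson} and the Feshbach-Fano treatment of closed channels~\cite{Feshbach,Fano}. Counting poles through the denominator shared by several production processes goes back to Morgan and Pennington~\cite{Morgan}, and unitarity constraints on the production of two overlapping resonances were discussed in Ref.~\cite{Voloshin}. To our knowledge, the filter of Eq.~(\ref{eq:filter}) and the criterion of Eq.~(\ref{eq:test}) are new.

{\it Heavy quarkonium decays.} Let $Y$ be a charmonium state. The SU(3)-symmetric vertices for producing a meson-baryon pair together with a $\bar\Lambda(1520)$ or a $\bar\Lambda$ are, up to normalization~\cite{He},
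\begin{align}
h^{\bf 1}&=(-\sqrt3,\ \sqrt2,\ 1,\ -\sqrt2),\nonumber\\
h^{\bf 8}&=\Big(-\sqrt2,\ -\tfrac1{\sqrt3},\ -\sqrt{\tfrac23},\ \tfrac1{\sqrt3}\Big)+\lambda h^F ,\label{eq:h}
\end{align}
with $h^F=-\sqrt3\,(0,1,0,1)$. The $F/D$ ratios found in Ref.~\cite{He} are $\lambda=0.18\pm0.03$ for the $J/\psi$ and $0.50\pm0.06$ for the $\psi(2S)$. With the final-state interaction included, a source $h^a$ gives the amplitudes
\begin{equation}\label{eq:t}
t^a=h^a+TGh^a=(1-VG)^{-1}h^a ,
\end{equation}
where $T=V+VGT$ and $G$ is the diagonal matrix of loop functions. We label the $\pi\Sigma$ and $\bar KN$ channels by $\pi$ and $K$. Dividing the isoscalar $S$-wave $\pi\Sigma$ spectrum by the phase-space and spin factor gives $I_a=|t^a_\pi|^2$. Its normalization will not matter.

We keep Eq.~(\ref{eq:t}) and isospin symmetry, as in Ref.~\cite{He}, but use Eqs.~(\ref{eq:WT})--(\ref{eq:h}) only for illustration. The number of heavier channels is arbitrary. The symmetric matrix $V(E)$ and two sources $h^a(E)$, $h^b(E)$ may break SU(3) in any way. We require them to be real in the elastic window $E_\pi<E<E_K$ between the two lowest thresholds, and analytic in a domain, symmetric about the real axis, that contains the window and the poles.

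{\it Formalism and results.} Let $c$ denote all closed channels, including $\bar KN$. Equation~(\ref{eq:t}) reads $(G^{-1}-V)\,Gt^a=h^a$. Solving the closed-channel rows and inserting the result into the $\pi\Sigma$ row gives
\begin{align}
t^a_\pi&=N_a/d,\qquad N_a=h^a_\pi+u\cdot h^a_c,\nonumber\\
d&=1-(V_{\pi\pi}+V_{\pi c}\cdot u)\,G_\pi,\nonumber\\
u&=(G_c^{-1}-V_{cc})^{-1}V_{c\pi}.\label{eq:ND}
\end{align}
In the window $N_a$ is real, so all sources share one phase, as Watson's theorem requires. We define the real functions
\begin{equation}
x=\frac{N_a}{|d|},\qquad y=\frac{N_b}{|d|},\qquad R=\frac xy=\frac{N_a}{N_b}.
\end{equation}
Then $x^2=I_a$, $y^2=I_b$, and $xy=\pm\sqrt{I_aI_b}$. The sign of $xy$ changes at each simple zero of either amplitude, and these zeros are visible in the spectra. Its overall sign is a convention. Thus the interference term of the two decays is measurable, even though the decays never interfere.

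The resonance poles $z_1$ (broad) and $z_2$ (narrow) are zeros of $d$, continued through the window to the lower half plane. We take them to be simple, with $u$ regular there. On the real axis $|d|^2=d\tilde d$, where $\tilde d(E)=[d(E^*)]^*$. In the lower half plane $\tilde d$ is the physical-sheet denominator, which does not vanish. We may also assume $N_b(z_n)\neq0$, since otherwise source $b$ would already miss one pole. The numbers
\begin{equation}
w_n=R(z_n)=\frac{\Res_{z_n}t^a_\pi}{\Res_{z_n}t^b_\pi}
\end{equation}
then measure the selectivity of the sources. Switching from $b$ to $a$ multiplies the ratio of the two pole residues by $w_1/w_2$. A good filter needs a contrast $|w_1/w_2|$ far from one.

We evaluate the contrast for the LO amplitude used in Ref.~\cite{He}. For meson and baryon masses $m$ and $M$, the loop function is
\begin{align}
G=\frac{2M}{16\pi^2}\Big[&a+\ln\frac{M^2}{\mu^2}+\frac{E^2+m^2-M^2}{2E^2}\ln\frac{m^2}{M^2}\nonumber\\
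&+\frac{2Mm}{E^2}\,\theta\sin\theta\Big],
\end{align}
where $\cos\theta=(M^2+m^2-E^2)/2Mm$, continued from $0<\theta<\pi$ below threshold. We take $\mu=630$~MeV and $a=(-2.00,-1.84,-2.25,-2.67)$~\cite{Jido}, together with $f=1.123\times93$~MeV, $m=(138,496,547,496)$~MeV, and $M=(1193,939,1116,1318)$~MeV. All numbers below are hand evaluations of the formulas given here, and no data are analyzed. The poles are $z_1=(1390-66i)$~MeV and $z_2=(1427-16i)$~MeV. They agree to about 1~MeV with Ref.~\cite{Jido}, which uses a slightly smaller $f$. At the poles,
\begin{align}
u(z_1)&=(-0.08+0.27i,\ 0.01+0.05i,\ 0.04-0.04i),\nonumber\\
u(z_2)&=(0.17+1.11i,\ 0.06+0.24i,\ 0.06-0.05i).\nonumber
\end{align}
For $h^a=h^{\bf 1}$ and $h^b=h^{\bf 8}$ in $J/\psi$ decays, this gives
\begin{equation}\label{eq:w}
w_1=1.26-0.63i,\qquad w_2=0.04-1.21i .
\end{equation}
The contrast is only $1.17$, and it is $1.44$ for the $\psi(2S)$. As a check, the residues are proportional to $\sum_jh_jG_jg_j$, and the couplings $g_j$ in Table~1 of Ref.~\cite{Jido} give $1.15$ for the $J/\psi$. The two tags therefore populate the poles in nearly the same proportion. The line shapes differ mainly because the relative phase of the poles turns by about $60^\circ$.

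No real mixture $h^a-\tau h^b$ of the two sources removes a pole. Its residue ratio is that of $b$ multiplied by
\begin{equation}
\frac{w_1-\tau}{w_2-\tau}=\frac{w_1-w_2^*+(w_2-w_1)e^{i\chi}}{w_2-w_2^*},
\end{equation}
where $e^{i\chi}=(w_2^*-\tau)/(w_2-\tau)$ runs over the unit circle. The largest contrast between two such mixtures is therefore
\begin{equation}\label{eq:Cmax}
\frac{|w_1-w_2^*|+|w_1-w_2|}{\big|\,|w_1-w_2^*|-|w_1-w_2|\,\big|}\simeq4.1 .
\end{equation}

Since $xy$ is measurable, we are not restricted to real mixtures. We define the filtered spectra
\begin{align}
F_1&=|x-w_2y|^2=I_a+|w_2|^2I_b-2\,xy\re w_2,\nonumber\\
F_2&=|x-w_1y|^2=I_a+|w_1|^2I_b-2\,xy\re w_1 .\label{eq:filter}
\end{align}
The following statements hold for $F_1$, and for $F_2$ with $1\leftrightarrow2$.

(i) {\it $F_1$ has no pole at $z_2$ or $z_2^*$. It keeps the pole at $z_1$ unless $w_1$ equals $w_2$ or $w_2^*$.} The continuation of $F_1$ is
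\begin{equation}
F_1=\frac{(N_a-w_2N_b)(N_a-w_2^*N_b)}{d\,\tilde d},
\end{equation}
so that
\begin{equation}\label{eq:res}
\Res_{z_n}F_1=(w_n-w_2)(w_n-w_2^*)\Res_{z_n}I_b .
\end{equation}
This vanishes for $n=2$, and for $n=1$ only in the stated cases. The result at $z_2^*$ follows because $F_1$ is real in the window.

(ii) {\it If $w_2$ is not real, $F_1$ is the only real quadratic form in $x$ and $y$, up to a constant, that has no pole at $z_2$.} A form $q(x,y)$ has the residue $q(w_2,1)\Res_{z_2}I_b$. If this vanishes, both $w_2$ and $w_2^*$ are roots of $q(\cdot,1)$, which fixes $q$.

(iii) {\it The shape of $F_1$ is unchanged by any constant, real, invertible mixing of the two sources.} After the mixing, $x'-w_2'y'$ is still a nonzero linear form in $(x,y)$ that vanishes at $(w_2,1)$. It is thus proportional to $x-w_2y$.

Flavor symmetry enters none of these steps, so neither SU(3) breaking nor an octet admixture in the $\Lambda(1520)$ causes leakage. With two channels and constant vertices, (iii) implies that every pair of independent sources gives the same $F_1$ and $F_2$.

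A weaker version holds for complex vertices or for incoherent sums of spin amplitudes. Any three spectra have residues at $z_2$ that are linearly dependent over the real numbers. Some real linear combination of the three therefore has no pole there, although it need not be positive.

\begin{table}[tb]
\caption{LO amplitudes and filtered spectra. The sources for $x$, $y$, and $y_F$ are $h^{\bf1}$, $h^{\bf8}$ with $\lambda=0.18$, and $h^F$. The sign common to $x$, $y$, and $y_F$ within a column is not observable.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
$\kappa$&5&4&3&2&1&0\\
$E$ (MeV)&1335&1371&1399&1419&1431&1435\\ \hline
$u_{\bar KN}$&$-0.169$&$-0.330$&$-0.757$&$-4.218$&2.071&1.028\\
$u_{\eta\Lambda}$&$-0.019$&$-0.049$&$-0.139$&$-0.877$&0.458&0.229\\
$u_{K\Xi}$&0.025&0.045&0.072&0.195&0.004&0.042\\
$|d|$&0.498&0.434&0.516&1.798&0.977&0.672\\ \hline
$x$&$-4.07$&$-5.33$&$-5.90$&$-4.92$&1.69&$-0.16$\\
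$y$&$-2.50$&$-2.46$&$-1.18$&1.73&$-3.71$&$-3.73$\\
$y_F$&0.50&1.14&2.30&3.88&$-3.68$&$-2.76$\\ \hline
$F_1$&24.9&36.3&36.3&29.3&23.6&20.4\\
$F_2$&3.3&7.4&20.0&51.5&46.0&26.1
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows the LO result. We use the $\bar KN$ binding momentum $\kappa$, in units such that
\begin{equation}
E=E_K-(4~\text{MeV})\,\kappa^2 .
\end{equation}
The spectrum $F_1$ is a broad bump centered near 1385~MeV, and $F_2$ is a narrow peak near 1425~MeV.

The coefficient $w_2$ is determined by the measured ratio $R$ and the position of the narrow pole, with no input on the $\Lambda(1380)$. The continuation to $z_2$ is short, and $R$ has no $\pi\Sigma$ cut. In our example, the values of $x/y$ in Table~\ref{tab} are reproduced to about 3\% by
\begin{equation}\label{eq:mobius}
R\simeq0.82\,\frac{\kappa-0.13}{\kappa-2.53}.
\end{equation}
The poles lie at $\kappa=\zeta_1=3.95+2.09i$ and $\zeta_2=1.80+1.14i$. There Eq.~(\ref{eq:mobius}) gives $1.26-0.64i$ and $0.03-1.23i$, in agreement with Eq.~(\ref{eq:w}).

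The $\bar\Lambda(1520)$ mode is also dispensable. The decays $J/\psi\to\bar\Lambda\Sigma\pi$ and $\psi(2S)\to\bar\Lambda\Sigma\pi$ have different $\lambda$, so their amplitudes span $y$ and $y_F$. The filtered spectrum of this pair is $|y_F-(0.71+0.62i)y|^2$. After rescaling, it agrees with $F_1$ in Table~\ref{tab} to within 8\%.

We now turn to the number of poles. By Eq.~(\ref{eq:ND}), $I_a/I_b$ is exactly independent of $V_{\pi\pi}$, the interaction from which the $\Lambda(1380)$ originates~\cite{HyodoWeise}. A peak in one spectrum and a dip in the other can indeed come from a single pole. As an example, take two channels with $G_\pi=-ik$, $G_K=\kappa$, and $k^2=26-\kappa^2$. The constants $V_{\pi\pi}=1/10$, $V_{KK}=1/2$, and $V_{\pi K}^2=1/20$ give
\begin{equation}\label{eq:onepole}
\det(1-VG)=1-\kappa/2+ik/10 .
\end{equation}
The only resonance is at $(1421-16i)$~MeV. Constant vertices can be chosen so that the numerators of $t^a_\pi$ and $t^b_\pi$ are $1.34(\kappa-0.13)$ and $1.63(\kappa-2.53)$. This one-pole amplitude reproduces all twelve values of $|x|$ and $|y|$ in Table~\ref{tab} to within 9\%. A quantitative criterion is therefore needed.

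We derive one in the two-channel threshold expansion. There $G_\pi=g_\pi-i\rho_\pi k$ and $G_K=g_K+\rho_K\kappa$, with real constants $g_i$, $\rho_i>0$, and $k^2=\kappa_0^2-\kappa^2$, where $\kappa_0$ marks the $\pi\Sigma$ threshold. The entries of $V$ are arbitrary real polynomials in $E$ of degree at most $p$, with $V_{\pi K}\not\equiv0$. The sources are real polynomials in $E$ with $H=h^a_\pi h^b_K-h^b_\pi h^a_K\not\equiv0$. Introduce the following real polynomials in $\kappa$:
\begin{align}
\alpha&=1-V_{KK}G_K,&\beta&=V_{\pi K}G_K,\nonumber\\
U&=V_{\pi\pi}\alpha+V_{\pi K}\beta,&P_a&=\alpha h^a_\pi+\beta h^a_K .
\end{align}
Inverting $1-VG$ gives $t^a_\pi=P_a/(\alpha-G_\pi U)$, so that
\begin{equation}
I_a=\frac{P_a^2}{\Pi},\qquad \Pi=(\alpha-g_\pi U)^2+\rho_\pi^2k^2U^2 .
\end{equation}
The nonreal zeros of $\Pi$ come in conjugate pairs. For a causal amplitude, which has no complex poles on the physical sheet, each pair with $\re\kappa>0$ is a resonance on the second sheet. Pairs with $\re\kappa<0$ lie on the remote sheets, and real zeros are bound or virtual states.

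There are at most $4p+1$ pairs. To see this, note that $\deg\alpha\le2p+1$ and $\deg U\le4p+1$. If $\deg U=4p+1$, then $\Pi$ has degree $8p+4$ and a negative leading coefficient. It takes positive values in the window, so it has at least two real zeros. If $\deg U$ is smaller, then $\deg\Pi\le8p+2$. For $p=0$ this recovers the known single resonance of energy-independent interactions~\cite{IKS}.

A single spectrum mixes the poles with the zeros of $P_a$, but two spectra separate them. Write the measured ratio in lowest terms as $R=Q_a/Q_b$, and define
\begin{equation}\label{eq:J}
J=\frac{I_a+I_b}{Q_a^2+Q_b^2}.
\end{equation}

(iv) {\it $J$ can vanish only at zeros of $H$. If $H$ is constant, $1/J$ is a polynomial that divides $\Pi$, and the shape of $J$ is independent of the sources.} To prove this, let $A_0=\gcd(\alpha,\beta)$. It divides $U$, $P_a$, and $P_b$, so $A_0^2$ divides $\Pi$ and $\gcd(P_a,P_b)=A_0A_1$ for some polynomial $A_1$. Hence $J=A_1^2/(\Pi/A_0^2)$. The identities
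\begin{equation}
h^b_KP_a-h^a_KP_b=H\alpha,\qquad h^a_\pi P_b-h^b_\pi P_a=H\beta
\end{equation}
show that $A_1$ divides both $H\alpha/A_0$ and $H\beta/A_0$. Since $\alpha/A_0$ and $\beta/A_0$ are coprime, $A_1$ divides $H$, which proves the statement.

The flavor tags are thus needed only to keep the sources linearly independent. The vertices of Eq.~(\ref{eq:h}) give $H=3(1+\lambda)$, which is far from zero.

For a positive function $f(\kappa)$, define the three-point ratio
\begin{equation}
\K_j[f]=\frac{f(j)^2}{f(j-1)f(j+1)} .
\end{equation}
It is multiplicative in $f$. A real pole at $\zeta$ outside $[j-1,j+1]$ contributes the factor $1-(j-\zeta)^{-2}<1$. This is the classical log-concavity of polynomials with real zeros. A pair of poles at $\zeta$ and $\zeta^*$ contributes
\begin{equation}\label{eq:phi}
\varphi_j(\zeta)=\Big|1-\frac1{(\zeta-j)^2}\Big|^2=1+\frac{1-4\xi^2+2r}{r^2},
\end{equation}
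where $\xi=\re\zeta-j$ and $r=|\zeta-j|^2$. One pair cannot make the spectrum sharply peaked at one point and still log-concave two steps away, in the following precise sense.

(v) {\it Let $J=B/\Pi_1$ on $1\le\kappa\le5$. Here $\Pi_1$ is a real polynomial, positive on this interval, with at most one pair of nonreal zeros, and $B>0$ is any background with $\K_j[B]\le b_j$. Then the conditions}
\begin{equation}\label{eq:test}
\K_2[J]\ge2\,b_2,\qquad \K_4[J]>b_4
\end{equation}
{\it cannot both hold.} Suppose that they do. The real zeros only lower $\K_j$, so the pair must exist and satisfy $\varphi_2(\zeta)\ge2$ and $\varphi_4(\zeta)>1$. The second inequality is equivalent to $2\re(\zeta-4)^2<1$. With $\xi=\re\zeta-2$ and $r=|\zeta-2|^2$, the two inequalities read
\begin{align}
1-4\xi^2+2r-r^2&\ge0,\nonumber\\
1-4\xi^2+2r+8\xi-8&>0 .
\end{align}
Their sum is
\begin{equation}
-8\big(\xi-\tfrac12\big)^2-(r-2)^2>0,
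\end{equation}
which is impossible.

The constants in Eq.~(\ref{eq:test}) are sharp. At $\zeta=(5+i\sqrt7)/2$ one has $\varphi_2=2$ and $\varphi_4=1$, and any small increase of $\operatorname{Im}\zeta$ makes $\varphi_4>1$. By shifting and rescaling $\kappa$, (v) holds for any five equally spaced points.

Poles on the remote sheets can be included in $B$ without knowing where they are. Maximizing Eq.~(\ref{eq:phi}) over $1/r$ for $|\xi|>1/2$, and using the triangle inequality, gives the two bounds
\begin{equation}\label{eq:bounds}
\varphi_j\le\frac{4\xi^2}{4\xi^2-1},\qquad\varphi_j\le\Big(1+\frac1r\Big)^2 .
\end{equation}
A pair with $\re\zeta\le0$ thus has $\varphi_2\le16/15$ and $\varphi_4\le64/63$. Now let $H$ be constant, and suppose that there is at most one second-sheet resonance. We place its pair (or any one pair, if there is no such resonance) in $\Pi_1$, together with all real zeros of $1/J$. At most $4p$ pairs remain for $B$, all with $\re\zeta\le0$. Combining (iv) and (v), we obtain the pole count.

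(vi) {\it In the threshold expansion of degree $p$ with constant independent vertices, a causal amplitude has at least two second-sheet resonance poles, counted with multiplicity, whenever}
\begin{equation}\label{eq:count}
\K_2[J]\ge2\Big(\frac{16}{15}\Big)^{4p},\qquad\K_4[J]>\Big(\frac{64}{63}\Big)^{4p}.
\end{equation}
For $p=1$, the order of the WT term, it suffices that $\K_2\ge2.59$ and $\K_4\ge1.07$. No pole position, coupling, subtraction constant, or SU(3) relation enters.

The criterion is simplest when $Q_a$ and $Q_b$ are linear in $\kappa$. This is exact for constant vertices, $V_{\pi K}$, and $V_{KK}$, with any $V_{\pi\pi}(E)$. It can be checked against the measured ratio, as in Eq.~(\ref{eq:mobius}). Since $(x,y)=\pm\sqrt J\,(Q_a,Q_b)$, the determinants $\Delta_{ij}=x(i)y(j)-x(j)y(i)$ then obey $\Delta_{ij}^2\propto(i-j)^2J(i)J(j)$. Therefore
\begin{equation}\label{eq:det}
\K_j[J]=\frac{16\,\Delta_{j-1,j}^2\,\Delta_{j,j+1}^2}{\Delta_{j-1,j+1}^4},
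\end{equation}
and the test is read directly from five points of the two spectra.

In the same case $Q_a-w_2Q_b\propto\kappa-\zeta_2$, so that $F_1\propto|\kappa-\zeta_2|^2J$. For constant $H$, $1/F_1$ is then a polynomial with at most $4p$ pairs of nonreal zeros. If $\K_4[F_1]>1$, one of them must satisfy $\varphi_4\ge q\equiv(\K_4[F_1])^{1/4p}$. Equation~(\ref{eq:bounds}) confines this additional pole to
\begin{equation}\label{eq:loc}
|\re\zeta-4|\le\frac12\sqrt{\frac q{q-1}},\qquad|\zeta-4|^2\le\frac1{\sqrt q-1}.
\end{equation}
A sufficiently pronounced bump in $F_1$ thus proves that a second resonance lies in a bounded region.

To see the size of the effect, we treat Table~\ref{tab} as data. Equation~(\ref{eq:det}) gives
\begin{equation}\label{eq:LO}
\K_2=2.96,\qquad\K_4=1.21,
\end{equation}
which satisfies Eq.~(\ref{eq:count}) for $p=1$. The one-pole amplitude of Eq.~(\ref{eq:onepole}) gives $\K_2=4.34$ and $\K_4=0.78$. The criterion thus separates two amplitudes whose raw spectra look alike. The table also gives $\K_4[F_1]=1.46$. For $p=1$, Eq.~(\ref{eq:loc}) becomes $|\re\zeta-4|\le1.7$ and $|\zeta-4|\le4.6$, a region of the second sheet that contains $\zeta_1$.

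These numbers are an illustration, because the relativistic four-channel amplitude is not exactly polynomial in $\kappa$. Its two poles alone would give $(\K_2,\K_4)=(3.07,1.27)$, while the two $\bar\Lambda$ modes give $(2.75,1.1)$. In this model, the remaining effects lower the ratios by roughly 4--12\% and do not imitate a pole.

The pole count has three limitations. First, unlike the filter, it depends on the energy dependence of the vertices. Form factors, left-hand cuts, and heavier thresholds belong to $B$ and must be bounded through $b_2$ and $b_4$. Some such bound is unavoidable, since a common real factor in the vertices can change $J$ arbitrarily at five points. For instance, a factor $E-M_\Sigma$ from a derivative pion coupling gives $b_2=1.09$ and $b_4=1.17$. This would use up nearly all of $\K_4$ in Eq.~(\ref{eq:LO}), though it stays well below $\K_4[F_1]$.

Second, the criterion is sufficient but not necessary. The NLO poles of Ref.~\cite{Ikeda}, at $(1381-81i)$ and $(1424-26i)$~MeV, contribute $(2.09,1.33)$. This excludes $p=0$ but does not reach the $p=1$ threshold. The poles of Ref.~\cite{Guo}, at $(1415-166i)$ and $(1418-16i)$~MeV, contribute $0.83$ to $\K_4$, which is inconclusive. In such cases one must first remove the narrow pole. The broad poles then contribute $1.38$ and $1.10$ to $\K_4[F_1]$, respectively.

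Third, precise data are required. Independent 1\% errors on the spectra give an error of about 4\% on $\K_4$ in Eq.~(\ref{eq:det}). At this level, isospin splittings of the thresholds, crossed-channel resonances such as the $\bar\Sigma(1385)$, and rescattering on the antibaryon must be corrected for. They are not contained in Eq.~(\ref{eq:t}).

{\it Conclusion and outlook.} We have shown that two $\pi\Sigma$ spectra from independent sources determine line shapes from which either pole of the $\Lambda(1405)$ is exactly absent. At LO, the flavor tags in $J/\psi$ decays give a contrast of 1.2, and no real mixture of them exceeds about 4.1. The filter of Eq.~(\ref{eq:filter}) has no leakage for any SU(3) breaking, and it does not depend on which pole becomes the singlet. We have also obtained a sharp five-point criterion that proves the presence of two poles within the threshold expansion, with an explicit allowance for backgrounds.

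Whether nature satisfies this criterion remains to be measured. Since the $J/\psi$ and $\psi(2S)$ decays into $\bar\Lambda\Sigma\pi$ already form an independent pair, the analysis can begin with the BESIII samples~\cite{BESIII,BESIIIfuture}. The Super Tau-Charm Facility~\cite{STCF} would provide much larger ones. The three-spectrum form of the filter does not require an elastic window, so it can also be used to cancel the leakage between the $D_0^*(2300)$ poles found in Ref.~\cite{HeD}.

\begin{thebibliography}{99}
\bibitem{Dalitz} R.~H. Dalitz and S.~F. Tuan, Phys. Rev. Lett. {\bf 2}, 425 (1959).
\bibitem{Kaiser} N.~Kaiser, P.~B. Siegel, and W.~Weise, Nucl. Phys. A {\bf 594}, 325 (1995).
\bibitem{OsetRamos} E.~Oset and A.~Ramos, Nucl. Phys. A {\bf 635}, 99 (1998).
\bibitem{Oller} J.~A. Oller and U.-G. Mei{\ss}ner, Phys. Lett. B {\bf 500}, 263 (2001).
\bibitem{Jido} D.~Jido, J.~A. Oller, E.~Oset, A.~Ramos, and U.-G. Mei{\ss}ner, Nucl. Phys. A {\bf 725}, 181 (2003).
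\bibitem{Ikeda} Y.~Ikeda, T.~Hyodo, and W.~Weise, Nucl. Phys. A {\bf 881}, 98 (2012).
\bibitem{Guo} F.-K. Guo, Y.~Kamiya, M.~Mai, and U.-G. Mei{\ss}ner, Phys. Lett. B {\bf 846}, 138264 (2023).
\bibitem{Lu} J.-X. Lu, L.-S. Geng, M.~D\"oring, and M.~Mai, Phys. Rev. Lett. {\bf 130}, 071902 (2023).
\bibitem{BaSc} J.~Bulava {\it et al.} (BaSc), Phys. Rev. Lett. {\bf 132}, 051901 (2024).
\bibitem{Sucunza} J.~Suarez Sucunza, T.~Luu, M.~Mai, F.~Pittler, C.~Urbach, and H.~Yan, arXiv:2605.28447.
\bibitem{Myint} K.~S. Myint, Y.~Akaishi, M.~Hassanvand, and T.~Yamazaki, arXiv:1804.08240.
\bibitem{Revai} J.~R\'evai, Few-Body Syst. {\bf 59}, 49 (2018).
\bibitem{Anisovich} A.~V. Anisovich {\it et al.}, Eur. Phys. J. A {\bf 56}, 139 (2020).
\bibitem{Kim} A.~Kim and S.~Kim, arXiv:2612.47609.
\bibitem{Magas} V.~K. Magas, E.~Oset, and A.~Ramos, Phys. Rev. Lett. {\bf 95}, 052301 (2005).
\bibitem{He} Y.-B. He, X.-H. Liu, L.-S. Geng, F.-K. Guo, and J.-J. Xie, Phys. Rev. D {\bf 113}, L051501 (2026), arXiv:2407.13486.
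\bibitem{HeD} Y.-B. He, L.-L. Wang, X.-H. Liu, and Q.~Zhao, arXiv:2610.26175.
\bibitem{Pagayon} J.~B. Pagayon, V.~A.~A. Chavez, and D.~L.~B. Sombillo, arXiv:2608.22747.
\bibitem{MT} {\it Resolving the Two-Pole Puzzle through Transverse-Mass Distributions: The Case of $\Lambda(1405)$}, arXiv:2612.44487.
\bibitem{Watson} K.~M. Watson, Phys. Rev. {\bf 88}, 1163 (1952); {\bf 95}, 228 (1954).
\bibitem{Feshbach} H.~Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958).
\bibitem{Fano} U.~Fano, Phys. Rev. {\bf 124}, 1866 (1961).
\bibitem{Morgan} D.~Morgan, Nucl. Phys. A {\bf 543}, 632 (1992); D.~Morgan and M.~R. Pennington, Phys. Rev. D {\bf 48}, 1185 (1993).
\bibitem{Voloshin} S.~Dubynskiy and M.~B. Voloshin, arXiv:0809.3780.
\bibitem{HyodoWeise} T.~Hyodo and W.~Weise, Phys. Rev. C {\bf 77}, 035204 (2008).
\bibitem{IKS} Y.~Ikeda, H.~Kamano, and T.~Sato, Prog. Theor. Phys. {\bf 124}, 533 (2010).
\bibitem{BESIII} M.~Ablikim {\it et al.} (BESIII), Phys. Rev. D {\bf 108}, 112012 (2023).
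\bibitem{BESIIIfuture} M.~Ablikim {\it et al.} (BESIII), Chin. Phys. C {\bf 44}, 040001 (2020).
\bibitem{STCF} M.~Achasov {\it et al.}, Front. Phys. (Beijing) {\bf 19}, 14701 (2024).
\end{thebibliography}

\end{document}
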